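\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\pE}{\tilde{\mathbb{E}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ff}[2]{#1^{\underline{#2}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{Tight Lasserre Integrality Gaps for Tardy Jobs and Min-Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mastrolilli proved that the Lasserre hierarchy has unbounded integrality gaps at high levels for two easy capacitated covering problems. We determine how both gaps depend on the level~$t$.

For minimizing the weighted number of tardy jobs, with the objective function added as a constraint, the best known bound was a gap of at least $\sqrt n/(t+1)$. We show that the worst-case gap is $n/(t(t+1))$ up to an additive constant, for all $n$ and $t$. We also show that it is $1+o(1)$ as soon as $t\geq 25\sqrt n$. For unit weights it is then $1+\Theta(1/t)$, almost up to level $n/2$. Hence the level $\Omega(\sqrt n)$ of the earlier lower bound is optimal, and the gap collapses within a constant factor of it.

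For the min-knapsack instance with demand $1/P$, we show that the gap decays like $Pe^{-\Theta(t^2/n)}$ and disappears at level $O(\sqrt{n\log P})$. This matches the known lower bound on the level and improves the previous upper bound $O(\sqrt n\log P)$.
\end{abstract}

\section{Introduction}

The Lasserre, or sum-of-squares, hierarchy~\cite{Las,Lau} strengthens a linear relaxation of a $0/1$ program by semidefinite constraints. Level $t$ has size $n^{O(t)}$, and level $n$ is exact. A large integrality gap at a high level rules out a broad family of algorithms. When the problem itself is easy, such a gap exposes a weakness of the hierarchy, and one would like to know exactly how serious that weakness is.

Capacitated covering problems are a natural test. Their basic linear programs have unbounded gaps. The usual remedy is to add the exponentially many knapsack cover inequalities of Carr et al.~\cite{CFLP}, which underlie the constant-factor algorithms for min-sum single machine scheduling~\cite{BP,CMSV}. Mastrolilli~\cite{Mas} asked whether the Lasserre hierarchy can replace these inequalities, and gave two negative results.

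\paragraph{Min-Knapsack.}
The first concerns the program
\begin{equation}\label{eq:KP}
\min\Big\{\sum_{i=1}^n x_i:\ \sum_{i=1}^n x_i\geq 1/P,\ x\in[0,1]^n\Big\},\qquad P\geq 2,
\end{equation}
whose integral optimum is $1$. At level $n-1$ the gap is at least $k$ if $P=k\,2^{2n+1}$, and it is close to $1$ if $P$ is much smaller than $2^n$~\cite{Mas}; see also~\cite{KLMa}. Kurpisz~\cite{Kur} showed that level $\Omega(\min\{n,\sqrt{n\log P}\})$ is necessary for exactness. Kurpisz, Potechin and Wirth~\cite{KPW} showed that level $O(\sqrt n\log P)$ is sufficient. The recent work of Kurpisz, Slot and Zaytsev~\cite{KSZ} extends both bounds to other demands, with the same discrepancy between them.

\paragraph{Tardy Jobs.}
For a single knapsack the weakness disappears if one \emph{lifts the objective function}, that is, adds the constraint ``cost at most $T$'' before applying the hierarchy~\cite{KMN,Mas}. The second result of~\cite{Mas} is that this does not suffice for the weighted number of tardy jobs, $1||\sum w_jU_j$. There are instances with $n$ unit-weight jobs whose gap at level $t$ is $\sqrt n/(t+1)$. The same bound is the main result of Kurpisz, Lepp\"anen and Mastrolilli~\cite{KLMb}. To our knowledge it has not been improved, and it was not known whether an unbounded gap can survive until a linear level.

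\subsection{Our Results}

Let $\Gap(n,t)$ be the worst integrality gap of level $t$, with lifted objective function, over all tardy jobs instances with at most $n$ jobs. Let $\Gap_1(n,t)$ be the same quantity for unit weights. Formal definitions are in Section~\ref{sec:tardy}.

\begin{theorem}\label{th:main}
For all $n,t\geq 1$,
\[
\frac1t\Big\lfloor\frac{n}{t+1}\Big\rfloor\ \leq\ \Gap_1(n,t)\ \leq\ \Gap(n,t)\ \leq\ \frac{n}{t(t+1)}+2 .
\]
Moreover, $\Gap(n,t)\leq 1+\frac{2n}{t(t+1)}$ and $\Gap_1(n,t)\leq 1+\frac{n}{t^2}$.
\end{theorem}

Thus, for a target gap $\alpha$ with $1\ll\alpha\ll n$, the necessary and sufficient level is $(1+o(1))\sqrt{n/\alpha}$. The earlier bound required only level $\sqrt n/\alpha$.

One might guess from Theorem~\ref{th:main} that the gap approaches $1$ at the rate $n/t^2$. It does so much more abruptly.

\begin{theorem}\label{th:threshold}
If $25\sqrt n\leq t\leq n$, then
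\[
\Gap_1(n,t)\leq 1+O(1/t)\qquad\text{and}\qquad \Gap(n,t)\leq 1+O\big(\sqrt{n/t^3}\big)\leq 1+O(n^{-1/4}).
\]
On the other hand, $\Gap_1(n,t)\geq 1+1/t$ whenever $n\geq 2t+4$.
\end{theorem}

So the gap stays bounded away from $1$ up to level $(1-\varepsilon)\sqrt n$, and it tends to $1$ at level $25\sqrt n$. We do not locate the transition inside this range. For arbitrary weights we also do not know whether $\sqrt{n/t^3}$ can be replaced by $1/t$.

Let $\Gap_{\rm KP}(n,t,P)$ be the gap of level $t$ for~\eqref{eq:KP}, without lifting the objective function.

\begin{theorem}\label{th:knap}
There is an absolute constant $c$ such that, for all $P\geq2$ and $0\leq t<n$,
\[
\max\big\{1,\ Pe^{-c(1+t^2/n)}\big\}\ \leq\ \Gap_{\rm KP}(n,t,P)\ \leq\ \max\big\{1,\ Pe^{2-t^2/(49n)}\big\}.
\]
\end{theorem}

Together with~\cite{Kur}, this shows that the first exact level for~\eqref{eq:KP} is $\Theta(\min\{n,\sqrt{n\log P}\})$.

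\paragraph{Techniques.}
The lower bounds adapt known constructions. The one in Theorem~\ref{th:main} uses the block instance and the type of solution of~\cite{Mas,KLMb}, with many short blocks in place of a square array. The ones in Theorems~\ref{th:threshold} and~\ref{th:knap} come from~\cite{Gri} and from the approach of~\cite{Kur}, respectively.

The main work is in the upper bounds. We show that a lifted solution of level $t$ satisfies all knapsack cover inequalities after a correction of relative cost $n/(t(t+1))$. We then show that the time axis can be cut at the cost of a single job. Finally, we show that above level $25\sqrt n$ the objective constraint cannot pay for many expensive cuts.

\paragraph{How to read this paper.}
Section~\ref{sec:def} collects the facts about the hierarchy that we need. Section~\ref{sec:knap} proves Theorem~\ref{th:knap} and is independent of the later sections. Theorem~\ref{th:main} is proved in Sections~\ref{sec:tardy} and~\ref{sec:cut}, and Theorem~\ref{th:threshold} in Section~\ref{sec:above}.

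\section{The Lasserre Hierarchy: Definition and Basic Operations}\label{sec:def}

Let $N=[n]=\{1,\dots,n\}$ and $x_I=\prod_{i\in I}x_i$. Polynomials are viewed as functions on $\{0,1\}^n$. A vector $y=(y_I)_{I\subseteq N}$ defines a linear functional by $\pE[x_I]=y_I$. We write $y_j$ for $y_{\{j\}}$. For $w\in\mathbb R^n$ we write $w(S)=\sum_{j\in S}w_j$ and $w\cdot y=\sum_jw_jy_j$.

\begin{definition}
Given linear constraints $g_\ell(x)\geq0$, the vector $y$ is a \emph{solution of level $t$} if $\pE[1]=1$ and
\[
\pE[q^2]\geq0\quad(\deg q\leq t+1),\qquad\qquad \pE[q^2g_\ell]\geq0\quad(\deg q\leq t,\ \text{all }\ell).
\]
\end{definition}

These are the conditions $M_{t+1}(y)\succeq0$ and $M_t(g_\ell*y)\succeq0$ of~\cite{Lau,Mas}. The point $(y_1,\dots,y_n)$ lies in $[0,1]^n$ and satisfies the constraints. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:kernel}
\pE[q^2]=0\ \Longrightarrow\ \pE[qq']=0\qquad(\deg q,\ \deg q'\leq t+1).
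\end{equation}
Call a set $I$ \emph{live} if $|I|\leq t+1$ and $y_I>0$. Subsets of live sets are live, since $x_{I\setminus\{j\}}-x_I$ is its own square. A \emph{covering constraint} has the form $\sum_jp_jx_j\geq D$ with all $p_j\geq0$.

The next lemma is standard. Part (b) is the decomposition theorem of Karlin, Mathieu and Nguyen~\cite{KMN}.

\begin{lemma}\label{lem:ops}
Let $y$ be a solution of level $t$.
\begin{enumerate}[(a)]
\item \emph{(Conditioning)} If $I$ is live and $|I|\leq t$, then $f\mapsto\pE[x_If]/y_I$ is a solution of level $t-|I|$ that equals $1$ on $I$. It keeps every value $y_j\in\{0,1\}$, and its live sets are live for $y$.
\item \emph{(Decomposition)} If $k\leq t$ and $J\subseteq N$ contains no live set of size $k+1$, then on singletons $y$ is a convex combination of solutions of level $t-k$ that are integral on $J$.
\item \emph{(Raising)} For $F\subseteq N$, the functional $f\mapsto\pE[f|_{x_j=1,\,j\in F}]$ is a solution of level $t$ for the covering constraints of the system.
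\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $x_Iq^2=(x_Iq)^2$ and~\eqref{eq:kernel}. For (c), the substitution adds to a covering constraint a nonnegative combination of terms $1-x_j$, and $q^2(1-x_j)=(q(1-x_j))^2$.

For (b), let $|M|\leq2t+2$ and $|M\cap J|>k$. Write $M=M_1\cup M_2$ with $|M_1|,|M_2|\leq t+1$ and $|M_1\cap J|>k$. Then $y_{M_1}=0$, so $y_M=0$ by~\eqref{eq:kernel}. Larger sets do not occur in the definition. We may therefore assume that $\pE$ vanishes on the ideal generated by the monomials $x_M$ with $|M\cap J|>k$.

For $S\subseteq J$ let $\chi_S=x_S\prod_{j\in J\setminus S}(1-x_j)$. Modulo this ideal, $\chi_S$ equals a polynomial $\chi'_S$ of degree at most $k$. Hence $\pE[\chi_Sq^2g]=\pE[(\chi'_Sq)^2g]$ for all $q$ and $g$. If $\pE[\chi_S]>0$, then $f\mapsto\pE[\chi_Sf]/\pE[\chi_S]$ is a solution of level $t-k$ that is integral on $J$. Otherwise $\pE[\chi_S]=0$, and $\pE[\chi_Sx_j]=0$ for all $j$ by~\eqref{eq:kernel}. The claim follows from $\sum_S\chi_S=1$.
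\end{proof}

\section{The Gap for \textsc{Min-Knapsack} at Every Level}\label{sec:knap}

In this section we prove Theorem~\ref{th:knap}. Let $X=\sum_ix_i$ and $\ff{\xi}{j}=\xi(\xi-1)\cdots(\xi-j+1)$.

\paragraph{Proof Structure.}
The certificates of~\cite{KPW,KSZ} use a power of a Chebyshev polynomial that is small on all of $[1,n]$. We make the multiplier vanish at the first $m$ integers, and ask it to be small only on $[m,n]$. Polynomials of this kind are familiar from the approximate degree of OR with small error~\cite{BCWZ,She}. The remainder may then be negative between consecutive small integers. We deal with this by splitting it into two parts, each covered by the following lemma.

\begin{lemma}\label{lem:sos}
Let $0\leq\ell\leq j$ be integers with $\ell<n$, and let $f$ be a univariate polynomial that is nonnegative on $[\ell,n]$. Then $\ff Xjf(X)$ is a sum of squares of polynomials of degree at most $j+2+\frac12\deg f$.
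\end{lemma}

\begin{proof}
By the Markov--Luk\'acs theorem, $f=\sigma_0+(\xi-\ell)\sigma_1+(n-\xi)\sigma_2+(\xi-\ell)(n-\xi)\sigma_3$, where each $\sigma_i$ is a sum of squares of polynomials of degree at most $\frac12\deg f$. Now use the identities
\[
\ff Xj=j!\sum_{|I|=j}x_I^2,\qquad \ff Xj(X-\ell)=\ff X{j+1}+(j-\ell)\ff Xj,\qquad n-X=\sum_i(1-x_i)^2.\qedhere
\]
\end{proof}

\subsection{Proof of the Upper Bound}

Let $m=\lfloor t^2/(49n)\rfloor$, so that $m<n/49$ and $t\geq7\sqrt{nm}$. If $m<2$, the trivial bound $P$ suffices, so assume $m\geq2$. Let $C_d$ be the Chebyshev polynomial of degree $d$. With $d_i=\lceil\sqrt{n/i}\,\rceil$ and $d=\lceil\sqrt{nm}\,\rceil$, define
\[
r(\xi)=\prod_{i=1}^m C_{d_i}\Big(1-\frac{\xi}{i}\Big(1-\cos\frac{\pi}{2d_i}\Big)\Big),\qquad
s(\xi)=C_d\Big(\frac{n+m-2\xi}{n-m}\Big)\Big/C_d\Big(\frac{n+m}{n-m}\Big).
\]
Then $r(0)=s(0)=1$ and $r(1)=\dots=r(m)=0$. Also $\deg r\leq3\sqrt{nm}$ and $\deg s\leq2\sqrt{nm}$. Since $1-\cos\frac{\pi}{2d_i}\leq\frac{\pi^2}{8d_i^2}\leq\frac{2i}{n}$, we have $|r|\leq1$ on $[0,n]$. Moreover,
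\[
C_d\Big(\frac{n+m}{n-m}\Big)\geq\frac12\Big(\frac{1+\sqrt{m/n}}{1-\sqrt{m/n}}\Big)^d\geq\frac12e^{2m},
\]
so $s^2\leq4e^{-4m}$ on $[m,n]$. Put $\gamma=\min\{1,e^m/P\}$. Then $\gamma Ps^2\leq1/2$ on $[m,n]$, and
\begin{equation}\label{eq:cert}
\xi-\gamma=\gamma P\,(rs)^2\Big(\xi-\frac1P\Big)+\underbrace{(\xi-\gamma)(1-r^2)}_{A(\xi)}+\underbrace{r^2\Big(\xi-\gamma-\gamma Ps^2\big(\xi-\tfrac1P\big)\Big)}_{B(\xi)} .
\end{equation}

We have $A=(\ff\xi2+(1-\gamma)\xi)\,a(\xi)$, where the polynomial $a=(1-r^2)/\xi$ is nonnegative on $[0,n]$. The polynomial $B$ vanishes at $0,1,\dots,m$. It is nonnegative on $[m,n]$, because $\xi-\gamma\geq\xi/2$ there. Hence $B=\ff\xi{m+1}b(\xi)$ with $b\geq0$ on $[m,n]$.

By Lemma~\ref{lem:sos}, $A(X)$ and $B(X)$ are sums of squares of polynomials of degree at most $5\sqrt{nm}+m/2+3\leq7\sqrt{nm}\leq t$. Also $\deg(rs)\leq t$. Applying any solution of level $t$ to~\eqref{eq:cert} gives $\pE[X]\geq\gamma$. So the gap is at most $\max\{1,Pe^{-m}\}$. \qed

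\subsection{Proof of the Lower Bound}

We use the following Coppersmith--Rivlin type inequality~\cite{CR,BCWZ,Erd}. There is an absolute constant $c_0$ such that every univariate polynomial $F$ of degree at most $t<n$ satisfies
\[
|F(0)|\leq L\max_{k\in[n]}|F(k)|,\qquad\text{where } L=e^{c_0(1+t^2/n)}.
\]
By duality, there are numbers $a_k$ with $\sum_k|a_k|\leq L$ and $F(0)=\sum_{k=1}^na_kF(k)$ for all such $F$.

Assume $P\geq2L^2$. For $k\in[n]$, spread mass $\rho_k=L|a_k|/(Pk-1)$ uniformly over the points with $X=k$. Since $\sum_kk\rho_k\leq2L^2/P\leq1$, we can put the remaining mass on the origin. This gives a probability distribution with $\mathbb E[X]\leq2L^2/P$.

Let $\deg q\leq t$. The average $F(k)$ of $q$ over the points with $X=k$ is a polynomial in $k$ of degree at most $t$. By Jensen's inequality and Cauchy--Schwarz,
\[
P\,\mathbb E\big[q^2(X-1/P)\big]\geq L\sum_k|a_k|F(k)^2-F(0)^2\geq0 .
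\]
So the distribution is a solution of level $t$, and the gap is at least $P/(2L^2)$. This bound is trivial if $P<2L^2$. \qed

\section{The Gap for Tardy Jobs up to an Additive Constant}\label{sec:tardy}

\paragraph{The starting LP.}
Job $j\in N$ has processing time $p_j>0$, weight $w_j>0$ and due date $d_j>0$, with $d_1\leq\dots\leq d_n$. The variable $x_j$ indicates that $j$ is tardy. With $D_i=p([i])-d_i$, the relaxation of~\cite{Mas,KLMb} is
\[
LP(T):\qquad \sum_jw_jx_j\leq T,\qquad\sum_{j\leq i}p_jx_j\geq D_i\quad(i\in N),\qquad x\in[0,1]^n .
\]
If $d_i=d_{i+1}$, then constraint $i$ is constraint $i+1$ plus a positive multiple of $1-x_{i+1}\geq0$. So it makes no difference, at any level, whether we keep one constraint per job or one per due date.

A set of jobs is \emph{feasible} if it satisfies the covering constraints. The set $N$ is feasible, and $\OPT$ is the least weight of a feasible set. The \emph{gap} of level $t$ is the supremum of $\OPT/T$ over all $T>0$ for which $LP(T)$ has a solution of level $t$.

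\subsection{The Gap Instance}

Let $m=\lfloor n/(t+1)\rfloor\geq1$, and take blocks $N_1,\dots,N_m$ of $t+1$ unit-weight jobs each. For a large integer $Q$, the jobs of $N_\ell$ have processing time $Q^{2\ell}$ and due date $(t+1)\sum_{i\leq\ell}Q^{2i}-Q^{2\ell-1}$. The $\ell$-th covering constraint, divided by $Q^{2\ell}$, is
\[
g_\ell(x)=\sum_{i\leq\ell}Q^{2(i-\ell)}\sum_{j\in N_i}x_j-\frac1Q\ \geq\ 0 .
\]
For $Q>2(t+1)$ it cannot be met without a job of $N_\ell$. Hence $\OPT=m$.

\begin{lemma}\label{lem:lower}
For every $T\in(t,t+1)$ and all large $Q$, $LP(T)$ has a solution of level $t$.
\end{lemma}

\begin{proof}
Give mass $1$ to each set of at most $t$ jobs and mass $\varepsilon>0$ to each set of $t+1$ jobs, and normalize. This is a true distribution, so squares have nonnegative expectation. A multilinear polynomial of degree at most $t$ is determined by its values on the sets of size at most $t$. Therefore the form $\mathbb E[q^2(T-\sum_jx_j)]$ on these polynomials is positive definite for small $\varepsilon$. Fix such an $\varepsilon$.

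As $Q\to\infty$, $g_\ell$ tends to $\sum_{j\in N_\ell}x_j$. It suffices to show that the limiting form $\mathbb E[q^2\sum_{j\in N_\ell}x_j]$ is positive definite. Suppose it vanishes at some $q\neq0$ of degree at most $t$. Then $q$ vanishes on every set of size at most $t+1$ that meets $N_\ell$.

Write $q=\sum_{J\cap N_\ell=\emptyset}x_Jq_J$, where $q_J$ depends only on the variables of $N_\ell$. Choose $J$ inclusion-minimal with $q_J\neq0$, and put $d=t-|J|$. Then $\deg q_J\leq d$, and $q_J(K)=q(J\cup K)=0$ for all $K\subseteq N_\ell$ with $1\leq|K|\leq d+1$. For a set $K$ of size $d+1$, the degree bound gives $\sum_{K'\subseteq K}(-1)^{|K'|}q_J(K')=0$. So $q_J(\emptyset)=0$ as well. Hence $q_J=0$, a contradiction.
\end{proof}

Letting $T$ decrease to $t$ proves the lower bound in Theorem~\ref{th:main}.

\subsection{Knapsack Cover Inequalities from the Lifted Objective}

Let $y$ be a solution of level $t\geq1$ for $LP(T)$. Define
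\[
z_j=\frac{T}{t(t+1)\,w_j},\qquad\text{so that}\qquad w\cdot z=\frac{nT}{t(t+1)} .
\]

\begin{lemma}\label{lem:KC}
Let $A\subseteq N$ and $i\in N$ satisfy $\delta:=D_i-p(A\cap[i])>0$. Put $U=[i]\setminus A$ and $B=\{j\in U:p_j\geq\delta\}$. Then
\[
z(B)\geq1\qquad\text{or}\qquad\sum_{j\in U}\min\{p_j,\delta\}\,y_j\geq\delta .
\]
\end{lemma}

\begin{proof}
Suppose that $B$ contains a live set $I$ of size $t+1$. Conditioning on a subset of $I$ of size $t$ shows that this subset has weight at most $T$. Summing over these subsets gives $w(I)\leq(t+1)T/t$. By Cauchy--Schwarz, $\sum_{j\in I}1/w_j\geq(t+1)^2/w(I)\geq t(t+1)/T$. Hence $z(B)\geq1$.

Otherwise, by Lemma~\ref{lem:ops}(b), $y$ is a convex combination of points $u$ of $LP(T)$ that are integral on $B$. If $u_j=1$ for some $j\in B$, then $u$ satisfies the second inequality. If $u$ vanishes on $B$, then the left-hand side equals $\sum_{j\in U}p_ju_j$, which is at least $\delta$ by constraint $i$.
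\end{proof}

\begin{remark}
The proof does not use the nested form of the constraints. For any capacitated covering $0/1$ program with positive costs and lifted objective, $\min\{1,y+z\}$ satisfies all knapsack cover inequalities. So the gap of level $t$ is at most $1+n/(t(t+1))$ times the gap of the knapsack cover relaxation.
\end{remark}

\subsection{Rounding}

We round by the local ratio method, always working on the largest residual demand as in~\cite{BBFNS,CMSV}. The point to check is that the factor $2$ of this method is paid on $y$ only, and not on $z$.

\begin{lemma}\label{lem:LR}
For every $A\subseteq N$ and all weights $\omega\geq0$ supported on $N\setminus A$, there is a set $S\subseteq N\setminus A$ such that $A\cup S$ is feasible and $\omega(S)\leq\omega\cdot(2y+z)$.
\end{lemma}

\begin{proof}
We use induction on $|N\setminus A|$. If $A$ is feasible, take $S=\emptyset$. Otherwise choose $i$ maximizing $\delta=D_i-p(A\cap[i])$, and let $U$ and $B$ be as in Lemma~\ref{lem:KC}. If $z(B)\geq1$, let $\omega'$ be the indicator vector of $B$. If not, let $\omega'_j=\min\{p_j,\delta\}$ on $U$ and $\omega'_j=0$ elsewhere. In both cases $\omega'\neq0$.

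Take $\varepsilon\geq0$ maximal with $\omega''=\omega-\varepsilon\omega'\geq0$, and let $j^*\in U$ satisfy $\omega''_{j^*}=0$. Induction for $A\cup\{j^*\}$ and $\omega''$ gives a set $S'$. Let $S\subseteq S'\cup\{j^*\}$ be inclusion-minimal with $A\cup S$ feasible. Then $\omega''(S)\leq\omega''\cdot(2y+z)$. It remains to prove the same inequality for $\omega'$.

Let $j$ be the last job of the nonempty set $S\cap U$. By minimality, $A\cup(S\setminus\{j\})$ violates some constraint $i'\geq j$. By the choice of $i$, the jobs of $(S\cap U)\setminus\{j\}$ therefore have total processing time less than $\delta$. In particular, none of them is in $B$. So in the first case $\omega'(S)\leq1\leq\omega'\cdot z$. In the second case $\omega'(S)\leq2\delta\leq2\,\omega'\cdot y$ by Lemma~\ref{lem:KC}.
\end{proof}

With $A=\emptyset$ and $\omega=w$ we obtain $\OPT\leq2T+nT/(t(t+1))$. This is the first upper bound of Theorem~\ref{th:main}.

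\section{Cutting the Time Axis}\label{sec:cut}

To obtain gaps close to $1$, we cut the sequence of jobs into windows and put a price on the tardy processing time that passes from one window to the next. Patching together Lagrangian optima is a known device in budgeted optimization; see, e.g.,~\cite{BBGS}. Here it will cost at most one job per cut.

\paragraph{Paths and Prices.}
Put $D_0=0$. Some jobs may be declared \emph{fixed}, to $0$ or to $1$, and the others are \emph{free}. A \emph{path} on the window $W=(a,b]$ is a function $h:\{a,\dots,b\}\to\mathbb R$ with
\[
h(i)\geq D_i\quad(a\leq i\leq b),\qquad\qquad h(j)-h(j-1)\in\{0,p_j\}\quad(j\in W).
\]
It \emph{takes} the jobs with nonzero increment, and it must do so in agreement with the fixed jobs. It is \emph{tight} if $h(i)=D_i$ for some $i$. There are finitely many tight paths. For prices $\nu\geq\mu\geq0$, its \emph{value} is
\[
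\sum_{j\text{ taken}}w_j+\nu h(a)-\mu h(b)\ =\ \sum_{j\text{ taken}}(w_j-\mu p_j)+(\nu-\mu)h(a).
\]
The value is linear in $h$. Its minimum $m_W(\nu,\mu)$ is attained by a tight path, and if $\nu>\mu$ then every optimal path is tight.

A tight path on $(0,n]$ has $h(0)=0$ if the jobs it takes are feasible, and $h(0)>0$ otherwise. So for a large enough constant $\Lambda$,
\begin{equation}\label{eq:Lambda}
m_{(0,n]}(\Lambda,0)\geq\OPT .
\end{equation}
For a vector $u$ put $\sigma_i(u)=\sum_{j\leq i}p_ju_j$ and
\[
\val_W(u;\nu,\mu)=\sum_{j\in W}w_ju_j+\nu\sigma_a(u)-\mu\sigma_b(u).
\]
These values add up over adjacent windows with matching prices, and $\val_{(0,n]}(u;\Lambda,0)=w\cdot u$.

\begin{example}
Take two free jobs with $p_j=w_j=1$, $D_1=0$ and $D_2=\varepsilon\in(0,1)$, so that $\OPT=1$. Cutting between them at price $\lambda$ gives the lower bound $\min\{0,1-\lambda\}+\min\{\lambda\varepsilon,1\}$, whose maximum is $\varepsilon$. Almost a whole job is lost. The next lemma shows that this is the worst case, and that less is lost when the price changes little.
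\end{example}

\begin{lemma}[Cut Lemma]\label{lem:cut}
Let $a<c<b$ and $\nu\geq\mu\geq0$. Suppose that the free jobs in $(a,b]$ have weight at most $H$. Then there is $\lambda\in[\mu,\nu]$ such that
\[
m_{(a,b]}(\nu,\mu)\leq m_{(a,c]}(\nu,\lambda)+m_{(c,b]}(\lambda,\mu)+\Big(1-\frac\mu\lambda\Big)H ,
\]
where the last term is read as $0$ if $\lambda=\mu$.
\end{lemma}

\begin{proof}
Choose $\lambda\in[\mu,\nu]$ maximizing $L(\lambda)=m_{(a,c]}(\nu,\lambda)+m_{(c,b]}(\lambda,\mu)$. Consider a pair of optimal paths, $f$ on $(a,c]$ and $h$ on $(c,b]$, and its \emph{jump} $J=f(c)-h(c)$. If $J\geq0$, lifting $h$ by $J$ joins the two into a path of value $L(\lambda)+(\lambda-\mu)J$. If $J\leq0$, lifting $f$ by $|J|$ gives a path of value $L(\lambda)+(\nu-\lambda)|J|$.

The function $L$ is the minimum of finitely many affine functions, one of slope $-J$ for each pair of tight paths. So some optimal pair has $J\geq0$ if $\lambda<\nu$, and some optimal pair has $J\leq0$ if $\lambda>\mu$. This proves the lemma when $\lambda\in\{\mu,\nu\}$. Assume now $\mu<\lambda<\nu$, so that all optimal paths are tight.

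\emph{Left move.} Let $f,f'$ be optimal on $(a,c]$ with $f'(c)>f(c)$. We find an optimal path that ends at $f(c)+\delta$ with $0<\delta\leq H/\lambda$.

Let $\gamma=f'-f$. Since $f'$ is tight, $\gamma\leq0$ somewhere. Let $j$ be the last index with $\gamma(j-1)\leq0$. Then $f'$ takes $j$ and $f$ does not, so $j$ is free, and $\gamma(j)\leq p_j$. Adding $j$ to $f$ cannot decrease the value, so $\lambda p_j\leq w_j\leq H$. Let $\tau$ minimize $\gamma$ on $\{j,\dots,c\}$, and put $\delta=\gamma(\tau)\in(0,H/\lambda]$. The functions
\[
(f'\text{ up to }\tau,\text{ then }f+\delta)\qquad\text{and}\qquad(f\text{ up to }\tau,\text{ then }f'-\delta)
\]
are paths, and their sum is $f+f'$. So both are optimal, and the first is the required one.

\emph{Right move.} Let $h,h'$ be optimal on $(c,b]$ with $h'(c)<h(c)$. We find an optimal path that starts at $h(c)-\delta$ with $0<\delta\leq H/\lambda$.

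Let $\gamma=h-h'$. Since $h$ is tight, there is a first index $j$ with $\gamma(j)\leq0$. Then $h'$ takes $j$ and $h$ does not, so $j$ is free. Let $\tau$ minimize $\gamma$ on $\{c,\dots,j-1\}$, and put $\delta=\gamma(\tau)\in(0,p_j]$. The functions
\[
(h-\delta\text{ up to }\tau,\text{ then }h')\qquad\text{and}\qquad(h'+\delta\text{ up to }\tau,\text{ then }h)
\]
are paths with sum $h+h'$, so both are optimal. To bound $\delta$, lower $h$ by $\delta$ and add job $j$. The result is a path, since it is at least $h'$ before $j$ and at least $h$ from $j$ on. Its value exceeds that of $h$ by $w_j-\lambda\delta-\mu(p_j-\delta)$, and this must be nonnegative. Hence $\lambda\delta\leq w_j\leq H$.

Now start from an optimal pair with $J\leq0$. As long as $J<0$, comparison with an optimal pair of nonnegative jump shows that one of the two moves applies. Each move increases $J$ by a positive amount of at most $H/\lambda$, and there are finitely many optimal pairs. So we reach a pair with $0\leq J\leq H/\lambda$, and joining it proves the lemma.
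\end{proof}

\begin{lemma}\label{lem:short}
Let $u$ be a solution of level $k\geq1$ for the covering constraints that agrees with the fixed jobs. Suppose that every $j\in W$ with $0<u_j<1$ has weight at most $H$. Then, for all $\nu\geq\mu\geq0$,
\[
m_W(\nu,\mu)\leq\val_W(u;\nu,\mu)+H|W|/k .
\]
\end{lemma}

\begin{proof}
Fix all jobs on which $u$ is integral. This can only increase $m_W$. By Lemma~\ref{lem:cut}, we can cut $W$ into pieces of at most $k$ jobs with at most $|W|/k$ cuts, losing at most $H$ per cut. For each piece, Lemma~\ref{lem:ops}(b) writes $u$ as a convex combination of points $u'$ that satisfy the covering constraints and are integral on the piece. Each $u'$ agrees with the fixed jobs, so $i\mapsto\sigma_i(u')$ is a path on the piece. Thus the value of $u$ on each piece is at least the minimum for that piece. Summing over the pieces proves the claim.
\end{proof}

\paragraph{End of the Proof of Theorem~\ref{th:main}.}
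Let $y^0$ be a solution of level $t$ for $LP(T)$. For $s=0,\dots,t-1$, obtain $y^{s+1}$ by conditioning $y^s$ on a heaviest fractional job, and let $H_s$ be the weight of this job. If at some point there is no fractional job, then $\OPT\leq T$. Otherwise $y^t$ equals $1$ on all the chosen jobs, so $\sum_sH_s\leq T$.

By~\eqref{eq:Lambda} and Lemma~\ref{lem:short} applied to $y^s$,
\[
(t-s)(\OPT-T)\leq nH_s\qquad(0\leq s<t).
\]
Summing over $s$ gives $\OPT-T\leq2nT/(t(t+1))$. For unit weights we have $t\leq T$, and the case $s=0$ gives $\OPT-T\leq n/t\leq nT/t^2$. \qed

\section{The Gap for Tardy Jobs above Level $25\sqrt n$}\label{sec:above}

We now prove Theorem~\ref{th:threshold}.

\paragraph{The lower bound.}
Let $n'=2t+4$ and $T\in(t,t+1)$. Grigoriev~\cite{Gri} (see also~\cite[Appendix C]{LPWY}) proved that $y_I=\binom T{|I|}/\binom{n'}{|I|}$ satisfies $\pE[q^2]\geq0$ for $\deg q\leq t+1$, and $\pE[f\cdot(\sum_jx_j-T)]=0$ for $\deg f<n'$. So $y$ is a solution of level $t$ for $n'$ unit jobs with common due date $n'-T$. Here $\OPT=t+1$, and letting $T$ decrease to $t$ gives $\Gap_1(n,t)\geq1+1/t$.

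\paragraph{Proof Structure for the upper bounds.}
We make each window as long as the decomposition of its heavy jobs allows. Each window then contains a large live set of heavy jobs. A cut is expensive only where the price changes by a constant factor. On the other hand, distant price ranges can exchange very little cost. So each range must pay for its own live set out of the common budget $T$, and there cannot be many ranges.

\subsection{Choosing the Windows}

Let $k=\lfloor t/4\rfloor$. Since $t\geq25\sqrt n$, we have $k^2\geq28n$. Starting from a solution of level $t$ for $LP(T)$, condition $k$ times on a heaviest fractional job. If no fractional job remains at some point, then $\OPT\leq T$. Otherwise we obtain a solution $y$ of level $3k$ whose heaviest fractional job has weight $H\leq T/k$. From now on the jobs on which $y$ is integral are fixed, and ``live'' refers to $y$.

For $r\geq0$ put $\theta_r=2^{-r}H$. Call a free job \emph{$r$-heavy} if its weight exceeds $\theta_r$. Let $\eta_r\leq\theta_r$ be the largest weight of a free job that is not $r$-heavy, or $0$ if there is none. We shall prove that, for every integer $R\geq1$,
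\begin{equation}\label{eq:goal}
\OPT\leq T+E+\eta_R\,n/k,\qquad\text{where }E=48\cdot2^R\,T/k .
\end{equation}
This implies the theorem. For unit weights take $R=1$, so that $\eta_R=0$ and $\OPT\leq(1+96/k)T$. In general choose $R\geq 1$ with $\sqrt{n/k}\leq2^R\leq2\sqrt{n/k}$. Then $\eta_R\leq2^{-R}T/k$, and $\OPT\leq(1+97\sqrt{n/k^3})\,T$.

We construct windows from right to left, in \emph{stages} $r=R,R-1,\dots,0$. We keep a right endpoint $b$ and a price $\mu$, initially $b=n$ and $\mu=0$. A step in stage $r$ is as follows.
\begin{itemize}
\item If $(1,b]$ contains no live set of $k$ jobs that are $r$-heavy, make $(0,b]$ the last window and stop.
\item Otherwise let $a\geq1$ be the largest index such that $(a,b]$ contains such a set, and make $(a,b]$ a window. Apply Lemma~\ref{lem:cut} to $(0,b]$, with prices $(\Lambda,\mu)$ and the cut at $a$. It returns a price $\lambda$. Continue with $(a,\lambda)$ in place of $(b,\mu)$.
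\end{itemize}
A window of stage $r$ contains no live set of $k+1$ jobs that are $r$-heavy. Indeed, deleting the first job of the window would leave a live set of $k$ such jobs.

We collect consecutive windows, other than the last, into \emph{groups}. A group is closed as soon as the price at its left end is at least twice the price at its right end. For $r\geq1$, we pass to stage $r-1$ once stage $r$ has closed
\[
G_r=\Big\lceil\frac{10\,T}{k\theta_r}\Big\rceil+1\leq\frac{12\,T}{k\theta_r}
\]
groups. No job is $0$-heavy, so in stage $0$ the procedure stops at once.

Consider a group, closed or not, whose right end has price $\mu_0$. The cut that closes it loses at most $H$. Any other cut in it has $\mu_0\leq\mu\leq\lambda<2\mu_0$, so these cuts lose at most $\sum(\lambda-\mu)H/\mu_0\leq H$ in total. The loss of all cuts is therefore at most $2H\sum_{r=1}^RG_r\leq E$.

Number the windows $W_1,W_2,\dots$ from left to right. Let $\lambda_{e-1}\geq\lambda_e$ be the prices at the two ends of $W_e$, and put $m_e=m_{W_e}(\lambda_{e-1},\lambda_e)$. By~\eqref{eq:Lambda},
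\begin{equation}\label{eq:sum}
\OPT\leq\sum_em_e+E .
\end{equation}

\subsection{The Slack of a Conditioned Solution}

Suppose that the procedure stops in stage $r^*$, and put $\Delta=\eta_{r^*}n/k$. Let $\mathcal U$ consist of $y$ and its conditionings on live sets of size $k$. For $u\in\mathcal U$ define
\[
s_e(u)=\val_{W_e}(u;\lambda_{e-1},\lambda_e)-m_e+\eta_{r^*}|W_e|/k .
\]

\begin{lemma}\label{lem:slack}
For all $u\in\mathcal U$ and all $e$,
\[
s_e(u)\ \geq\sum_{j\in W_e\text{ free}}(\lambda_ep_j-w_j)^+(1-u_j)\ \geq\ 0 .
\]
\end{lemma}

\begin{proof}
Let $W_e$ belong to stage $r\geq r^*$. The solution $u$ has level $2k$, and its live sets are live for $y$. By Lemma~\ref{lem:ops}(b), it decomposes into solutions of level $k$ that are integral on the $r$-heavy jobs of $W_e$. The inequality is affine in $u$, so it suffices to prove it for each of these solutions.

Raise to $1$ the free jobs of $W_e$ with $\lambda_ep_j>w_j$, using Lemma~\ref{lem:ops}(c). This lowers the value on $W_e$ by exactly the displayed sum. The remaining fractional jobs of $W_e$ have weight at most $\eta_{r^*}$, so Lemma~\ref{lem:short} gives the claim.
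\end{proof}

The values add up to $w\cdot u\leq T$. Hence, by~\eqref{eq:sum},
\[
0\leq\sum_es_e(u)\leq T-\OPT+E+\Delta\qquad(u\in\mathcal U).
\]
This proves~\eqref{eq:goal} if $r^*=R$. Also, \eqref{eq:goal} is immediate if $\OPT\leq T+E$. In the remaining case,
\begin{equation}\label{eq:small}
r^*<R\qquad\text{and}\qquad\sum_es_e(u)\leq\Delta\quad\text{for all }u\in\mathcal U .
\end{equation}
We show that this is impossible.

\subsection{Counting the Groups}

Assume~\eqref{eq:small}, and put $r=r^*+1$ and $G=G_r$. Stage $r$ closed $G$ consecutive groups $V_g=(b_{g-1},b_g]$, $g=1,\dots,G$, numbered from left to right. Let $\pi_g$ be the price at $b_g$, so that $\pi_{g-1}\geq2\pi_g$. Put $V_0=(0,b_0]$ and $Y_g=\sum_{j\in V_g}w_jy_j$. Then $\sum_{g=0}^GY_g\leq T$.

\begin{lemma}\label{lem:budget}
For all $u\in\mathcal U$ and $1\leq g<G$,
\[
\sum_{j\in V_g}w_ju_j\leq Y_g+2Y_{g+1}+\sum_{i<g}2^{i+1-g}Y_i+7\Delta .
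\]
\end{lemma}

\begin{proof}
Put $\gamma_g=\sigma_{b_g}(u)-\sigma_{b_g}(y)$, $\gamma_{-1}=0$, and $Z_g=\sum_{j\in V_g}w_j(u_j-y_j)$. Summing $s_e(u)-s_e(y)$ over the windows of $V_g$, and using Lemma~\ref{lem:slack} and~\eqref{eq:small}, gives
\begin{equation}\label{eq:a}
Z_g\leq\pi_g\gamma_g-\pi_{g-1}\gamma_{g-1}+\Delta\qquad(1\leq g\leq G).
\end{equation}
Every window $W_e\subseteq V_g$ has $\lambda_e\geq\pi_g$. So Lemma~\ref{lem:slack} and~\eqref{eq:small} also give
\[
\sum_{j\in V_g\text{ free}}(\pi_gp_j-w_j)^+(1-v_j)\leq\Delta\qquad\text{for }v\in\{u,y\}.
\]
The vectors $u$ and $y$ agree on the fixed jobs. For a free job,
\begin{align*}
(\pi_gp_j-w_j)(u_j-y_j)&\leq w_jy_j+(\pi_gp_j-w_j)^+(1-y_j),\\
\pi_gp_j(y_j-u_j)&\leq w_jy_j+(\pi_gp_j-w_j)^+(1-u_j).
\end{align*}
Summing over $V_g$, we obtain for $0\leq g\leq G$
\begin{align}
\pi_g(\gamma_g-\gamma_{g-1})-Z_g&\leq Y_g+\Delta,\label{eq:b}\\
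\pi_g(\gamma_{g-1}-\gamma_g)&\leq Y_g+\Delta.\label{eq:c}
\end{align}

Adding~\eqref{eq:a} and~\eqref{eq:b} gives $(\pi_{g-1}-\pi_g)\gamma_{g-1}\leq Y_g+2\Delta$. Since $\pi_{g-1}\geq2\pi_g$, it follows, after shifting the index, that
\[
\pi_g\gamma_g\leq2Y_{g+1}+4\Delta\qquad(0\leq g<G).
\]
By~\eqref{eq:c}, we have $-\pi_0\gamma_0\leq Y_0+\Delta$, and $-\pi_g\gamma_g\leq\frac12(-\pi_{g-1}\gamma_{g-1})^++Y_g+\Delta$ for $g\geq1$. By induction,
\[
-\pi_g\gamma_g\leq\sum_{i\leq g}2^{i-g}Y_i+2\Delta\qquad(0\leq g\leq G).
\]
Substituting these two bounds into~\eqref{eq:a}, the second with $g-1$ in place of $g$, proves the lemma.
\end{proof}

Each group $V_g$ with $g\geq1$ contains a live set of $k$ jobs that are $r$-heavy. For each $g<G$, apply Lemma~\ref{lem:budget} to the conditioning of $y$ on this set. The left-hand side then exceeds $k\theta_r$. Summing over $g=1,\dots,G-1$ gives
\[
(G-1)\,k\theta_r<5T+7(G-1)\Delta .
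\]
Now $\Delta\leq2\theta_rn/k$ and $k^2\geq28n$, so $7\Delta\leq k\theta_r/2$. Hence $G-1<10\,T/(k\theta_r)$, which contradicts the definition of $G_r$. This proves~\eqref{eq:goal} and Theorem~\ref{th:threshold}. \qed

\end{document}
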